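\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[V-cycle Methods for Scott--Vogelius Elements]
{V-cycle Multigrid Methods for Scott--Vogelius Elements:
Uniform Convergence and Sharp Degree Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The V-cycle with one multiplicative vertex patch smoothing step is proved to
converge uniformly for Scott--Vogelius discretizations of degree $\ell\ge 2d$
of the Stokes equations in dimension $d=2,3$. The domain is any Lipschitz
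polygon or polyhedron, and the nested meshes need only be shape regular and
quasi-uniform. No discrete inf-sup condition, elliptic regularity, or
restriction on singular vertices and edges is used. The same bound holds for
nearly incompressible elasticity, uniformly in the Lam\'e parameter.
Counterexamples show that $2d$ cannot be replaced by $2d-1$. On three
dimensional Freudenthal meshes, convergence is uniform for $\ell\ge5$ and is
not uniform for $\ell=2,3,4$. The analysis also proves the conjecture of
Farrell, Mitchell, and Scott on vertex patch decompositions of the divergence
free space.
\end{abstract}
\maketitle

\section{Introduction}
Let $\V\subset H_0^1(\Omega)^d$ consist of the continuous piecewise polynomial
fields of degree $\ell$ on a simplicial mesh, and let $\K=\V\cap\ker(\div)$.
The Scott--Vogelius velocity~\cite{SV} for the Stokes equations solves
\begin{equation}\label{stokes}
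\min_{v\in\K}\ \tfrac12|v|_1^2-(f,v).
\end{equation}
Nearly incompressible elasticity and augmented Lagrangian methods lead to the
penalized problem
\begin{equation}\label{penalty}
\min_{v\in\V}\ \tfrac12|v|_1^2+\tfrac{\gamma}{2}\|\div v\|^2-(f,v),
\qquad \gamma\ge0 .
\end{equation}
We regard \eqref{stokes} as the case $\gamma=\infty$, and ask for which degrees
the V-cycle with a vertex patch smoother solves these problems at a uniform
rate.

Chen~\cite{Chen} analyzed this V-cycle as a successive subspace optimization
method. He bounded its energy reduction factor by $1-1/(1+C_AC_S)$, where $C_A$
and $C_S$ are the constants of a stable decomposition and of a strengthened
Cauchy--Schwarz inequality. For \eqref{stokes} he bounded these constants in
two dimensions, on meshes without singular vertices. His proof relies on $C^1$
stream functions and on partial elliptic regularity. We remove these
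restrictions and determine the degree that is needed.
\begin{itemize}
\item For $d=2,3$ and $\ell\ge2d$, one smoothing step gives a contraction
factor independent of the number of levels and of $\gamma\in[0,\infty]$, on
every shape regular quasi-uniform hierarchy. On three dimensional Freudenthal
meshes $\ell\ge5$ suffices (Theorem~\ref{th:main}).
\item For $\ell=2d-1$, uniform convergence fails on a uniformly refined convex
domain, both for $d=2$ and for $d=3$. On three dimensional Freudenthal meshes
it fails for $\ell=2,3,4$ (Theorems~\ref{th:2d}--\ref{th:five}).
\end{itemize}

Robust relaxation requires a splitting of $\K$ into local divergence free
pieces; see Sch\"oberl~\cite{Sch} and Lee, Wu, Xu, and Zikatanov~\cite{LWXZ}.
In the plane such a splitting comes from the Morgan--Scott basis~\cite{MS}, and
robust solvers are analyzed in~\cite{LWC,AP}. Robust methods are also available
for split meshes~\cite{FMSW}, $H(\div)$ conforming elements~\cite{KM}, and
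stress formulations~\cite{LP}. On unsplit tetrahedral meshes the potentials of
$\K$ are poorly understood. Farrell, Mitchell, and Scott~\cite{FMS} made two
conjectures for Freudenthal meshes. The first, inf-sup stability for
$\ell\ge4$, extends a theorem of Zhang~\cite{Zhang} and was recently
established in~\cite{DMYZ,LL}. The second asserts that for $\ell\ge5$ the space
$\K$ has a basis supported on vertex patches, with a stable associated
decomposition. They also record the existence of such a basis on general meshes
as an open question. We know of no earlier solution to either problem.
Theorem~\ref{th:one} proves the second conjecture and, for $\ell\ge6$, answers
the general question.

Our proof never constructs a potential or inverts the discrete divergence,
either of which may be ill conditioned near singular vertices and edges. We
instead distribute the Bernstein coefficients of a field among the vertices so
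that the divergence constraints on vertices and edges are inherited by each
piece. Grouping coefficients around vertices and edges is a device of spline
theory~\cite{ASS,LS}. The remaining constraints are restored by element and face
bubbles of the kind used in inf-sup proofs~\cite{Vog,Zhang,Neilan,DMYZ}.

Section 2 describes the algorithm. Section 3 decomposes fields on one mesh, and
Section 4 gives the multilevel analysis. The counterexamples are in Section 5,
and Section 6 lists some remaining questions.

\section{Algorithm}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz
polygon or polyhedron. Let $\T_1,\T_2,\dots$ be nested conforming simplicial
meshes, uniformly shape regular, whose elements have diameter comparable to
$h_k=2^{-k}$. A \emph{face} is a $(d-1)$-simplex of a mesh and a \emph{ridge}
is a $(d-2)$-simplex. A simplex is interior if it is not contained in
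$\partial\Omega$. For every vertex $z$ of $\T_k$, boundary vertices included,
$\omega_{k,z}$ is the union of the elements containing $z$. Set
\begin{gather*}
\V_k=\{v\in H_0^1(\Omega)^d: v|_T\in\mathbb P_\ell^d\text{ for }T\in\T_k\},\\
\V_{k,z}=\{v\in\V_k:\operatorname{supp}v\subset\omega_{k,z}\},
\end{gather*}
and let $\K_k$ and $\K_{k,z}$ be their divergence free subspaces. Fields in
$H_0^1(\Omega)^d$ are extended by zero. We write $\|\cdot\|$ for the $L^2$ norm
and $|v|_1=\|\nabla v\|$.

Let $J\ge2$ be the finest level. For $\gamma<\infty$ we use
$$
(u,v)_A=(\nabla u,\nabla v)+\gamma(\div u,\div v)
$$
on $\V_J$, with the subspaces $\V_1$ and $\V_{k,z}$, $2\le k\le J$. For
$\gamma=\infty$ we use $(u,v)_A=(\nabla u,\nabla v)$ on $\K_J$, with the
subspaces $\K_1$ and $\K_{k,z}$. List the subspaces as $X_1,\dots,X_N$ in any
order, each at least once and at most $m$ times. One cycle minimizes the energy
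over corrections from $X_1,\dots,X_N$ in turn. Its error operator is
$$
\E_J=(I-P_N)\cdots(I-P_1),
$$
where $P_i$ is the $A$-orthogonal projection onto $X_i$. Ordering by levels
gives the V-cycle with natural inclusions and a multiplicative Schwarz (Vanka)
smoother. One smoothing step corresponds to $m=1$, and the symmetric cycle to
$m=2$.

We use two properties of the decomposition.

\smallskip\noindent{\bf (SD)} Every $v$ can be written as $v=\sum_iv_i$ with
$v_i\in X_i$ and $\sum_i\|v_i\|_A^2\le C_A\|v\|_A^2$.

\smallskip\noindent{\bf (SCS)} For all $u_i,v_i\in X_i$,
$$
\sum_{i<j}(u_i,v_j)_A\le C_S^{1/2}\Big(\sum_i\|u_i\|_A^2\Big)^{1/2}
\Big(\sum_j\|v_j\|_A^2\Big)^{1/2}.
$$
By \cite[Theorem 3.1]{Chen}, a consequence of the Xu--Zikatanov
identity~\cite{XZ}, they imply
\begin{equation}\label{rate}
\|\E_J\|_A^2\le1-\frac1{1+C_AC_S}.
\end{equation}

In three dimensions, call an interior face \emph{aligned} if the two vertices
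$p^\pm$ opposite to it are coplanar with one of its edges. Our positive results
hold under the following hypothesis.

\smallskip\noindent{\bf (H)} Either $\ell\ge2d$, or $d=3$, $\ell=5$, and all
interior faces are aligned.

\smallskip
The Freudenthal mesh of size $h$ consists of the tetrahedra $[a_0,\dots,a_3]$
with $a_0\in h\mathbb Z^3$ whose increments $a_i-a_{i-1}$ are $he_1,he_2,he_3$
in some order. The neighbor across the face opposite $a_i$ has the new vertex
$a_{i-1}+a_{i+1}-a_i$, with indices modulo $4$. Call $a_0a_2$ and $a_1a_3$
\emph{diagonals}; they are diagonals of squares of the cubic grid. Each face
contains exactly one diagonal $ab$, and
\begin{equation}\label{pivot}
p^++p^-=a+b .
\end{equation}
So every face is aligned, as observed in~\cite{Zhang}.

Constants hidden in $\lesssim$ and $\eqsim$ depend only on $\Omega$, $\ell$,
$m$, and the shape regularity and quasi-uniformity constants.

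\section{Decomposition on One Mesh}
In this section we fix one shape regular quasi-uniform mesh of size $h$, drop
the level index, and assume $\ell\ge d+2$. Let $\widetilde\V$ be the space $\V$
without boundary conditions.

Let $\lambda_x$ be the hat function of the vertex $x$. An \emph{index} is a
formal monomial $\beta=\prod_xx^{\beta_x}$ in the vertices of a simplex. For an
index of degree $n$ put $B_\beta=n!\prod_x\lambda_x^{\beta_x}/\beta_x!$. We use
standard facts about these Bernstein polynomials~\cite{LS}. Those of a fixed
degree on a simplex form an $L^2$ stable basis and have equal integrals. Every
$v\in\widetilde\V$ has a unique expansion $v=\sum_\beta c(\beta)B_\beta$ over
the indices of degree $\ell$, and on an element $T$,
\begin{equation}\label{D}
\div v=\ell\sum_{\deg\alpha=\ell-1}D_{T,\alpha}(v)B_\alpha,\qquad
D_{T,\alpha}(v)=\sum_{x\in T}c(\alpha x)\cdot\nabla\lambda_x|_T .
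\end{equation}
The last sum is over the vertices of $T$. A \emph{ridge index} is an index
$\alpha$ of degree $\ell-1$ involving at most $d-1$ vertices. The polynomial
$\div v|_T$ vanishes on the ridges of $T$ exactly when $D_{T,\alpha}(v)=0$ for
all ridge indices of $T$. Let $\Z$ be the space of $v\in\V$ for which this
holds on every element.

The first lemma provides a substitute for a partition of unity. It preserves
both the degree and the constraints on ridges.

\begin{lemma}\label{lm:S}
There are linear operators $S_z:\widetilde\V\to\widetilde\V$, one for each
vertex, with $\sum_zS_z=I$ and the following properties.
\begin{enumerate}
\item[(a)] $S_zv$ involves only indices with $\beta_z\ge1$, and
$\|S_zv\|\lesssim\|v\|_{\omega_z}$. If $v$ vanishes on the boundary faces
containing $z$, then $S_zv\in\V_z$.
\item[(b)] For a ridge index $\alpha$, $D_{T,\alpha}(S_zv)$ equals either
$D_{T,\alpha}(v)$ or $0$.
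\item[(c)] $S_zv$ and $v$ have the same coefficients for $\beta_z\ge\ell-d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the vertices, and give each index $\beta$ of degree $\ell$ an owner. If
$\beta_z\ge\ell-d+1$, the owner is $z$. There is at most one such vertex since
$2(\ell-d+1)>\ell$. Otherwise the owner is the first vertex with exponent at
least $2$, which exists since $\ell>d+1$. Let $S_z^0v$ be the part of the
expansion of $v$ owned by $z$. These operators sum to $I$ and satisfy (a) and
(c). They satisfy (b) for every $\alpha$ such that all the indices $\alpha x$
have the same owner.

For $d=2$ the ridge indices are $z^{\ell-1}$, so we can take $S_z=S_z^0$. Let
$d=3$ and $\alpha=y^az^b$, where $y<z$ and $a+b=\ell-1$. If $a\le1$, then $z$
owns every $\alpha x$. If $b\le1$, then $y$ does. If $a,b\ge2$, then $y$ owns
every $\alpha x$, with one exception: for
$$
\alpha=y^2z^{\ell-3},
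$$
the index $\alpha z$ belongs to $z$. Thus one constraint per edge needs repair.

For this $\alpha$, put $c=c(\alpha z)$. Choose a trace free matrix $M$,
depending linearly on $c$, with $M(z-y)=c$ and $|M|\lesssim|c|/h$. Define
$$
\rho_{yz}=\sum_{w:\ [y,z,w]\text{ is a face}}M(w-y)\,B_{\alpha w}.
$$
Both exponents in $\alpha$ are at least $2$, so $\alpha$ is the only ridge
index dividing $\alpha w$. On an element containing the edge $yz$ we have
$\sum_{x\in T}M(x-y)\cdot\nabla\lambda_x=\operatorname{tr}M=0$. Hence
$$
D_{T,\alpha}(\rho_{yz})=-c\cdot\nabla\lambda_z=-D_{T,\alpha}(S_z^0v).
$$
For every edge, add $\rho_{yz}$ to $S_z^0v$ and subtract it from $S_y^0v$. The
resulting operators sum to $I$ and satisfy (b). The coefficients of $\rho_{yz}$
are $O(|c|)$, and its indices contain $y$ and $z$ and have all exponents below
$\ell-2$. It can be nonzero on $\partial\Omega$ only if $yz$ is a boundary edge
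on which $v$ does not vanish. So (a) and (c) persist.
\end{proof}

The next two lemmas supply the bubbles. They are variants of constructions
in~\cite{Vog,Zhang,Neilan,DMYZ}. Let $N_T$ be the space of polynomials of
degree at most $\ell-1$ that have mean zero on $T$ and vanish on its ridges.
Let $\pi_T$ be the $L^2(T)$ projection onto $N_T$.

\begin{lemma}\label{lm:B}
There is a linear operator $\B:\widetilde\V\to\V$ such that, on each $T$,
$$
\B v|_{\partial T}=0,\qquad \div\B v=\pi_T\div v,\qquad
\|\B v\|_T\lesssim h\|\pi_T\div v\|_T .
$$
\end{lemma}
\begin{proof}
Call an index $\beta$ of degree $\ell$ full if it contains all vertices of $T$.
Then $B_\beta$ vanishes on $\partial T$, and for vertices $x,y$ of $T$,
$$
\div\big((x-y)B_\beta\big)=\ell\,(B_{\beta/x}-B_{\beta/y}).
$$
The indices $\beta/x$ with $\beta$ full are exactly the indices of degree
$\ell-1$ on $T$ that are not ridge indices. Any two full indices are joined by
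a chain of full indices in which one unit of exponent moves at each step, and
consecutive ones have a common divisor of degree $\ell-1$. The differences
above therefore span $N_T$. A fixed linear choice of expansion coefficients,
the same for all elements, gives $\B$.
\end{proof}

Put $R=I-\B$. This operator acts elementwise, is bounded in $L^2$, preserves
traces on faces, and fixes affine fields. Equivalence of norms on the mean zero
polynomials modulo $N_T$ gives
\begin{equation}\label{R}
\|\div Rv\|_T\lesssim h^{d/2}\max_{\alpha\text{ ridge index}}|D_{T,\alpha}(v)|
\qquad\text{if }\int_T\div v=0 .
\end{equation}

Orient the interior faces and ridges. Let $\Phi v$ be the vector of the fluxes
$\int_Fv\cdot n_F$ through the interior faces.

\begin{lemma}\label{lm:F}
Let $F$ be an interior face. Suppose that $\ell\ge2d$, or that $d=3$ and $F$ is
aligned. Then there is $\phi_F\in\Z$ with unit flux through $F$ and
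$\|\phi_F\|\lesssim h^{1-d/2}$. It is supported on the two elements at $F$ and
vanishes on all other faces.
\end{lemma}
\begin{proof}
The function $b_F=\prod_{x\in F}\lambda_x$ vanishes on all ridges. If
$\ell\ge2d$, normalize $b_F^2n_F$, whose divergence is divisible by $b_F$. If
$F=[a,b,c]$ and $a,b,p^+,p^-$ are coplanar, normalize
$\lambda_a^2\lambda_b^2\lambda_c\,t$ with $t=p^+-p^-$. Here
$t\cdot\nabla\lambda_c=0$ on both elements, so the divergence is again
divisible by $b_F$. Shape regularity gives $|t\cdot n_F|\eqsim|t|$, and the
bound follows by scaling.
\end{proof}

Under (H), write $Lf=\sum_Ff_F\phi_F$, so that $\Phi L=I$. Let $\delta$ be the
simplicial coboundary relative to $\partial\Omega$. It maps vectors on interior
ridges to vectors on interior faces, and these to vectors on elements. Thus
$\delta\mathbf 1_\sigma$ is a unit circulation around the ridge $\sigma$,
$\delta\delta=0$, and $(\delta\Phi v)_T=\int_T\div v$. With $|\cdot|$ the
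Euclidean norm, scaling gives
\begin{equation}\label{flux}
h^{2-d}|\Phi v|^2\lesssim\|v\|^2,\qquad
h^{-d}|\delta\Phi v|^2\lesssim\|\div v\|^2\qquad(v\in\V).
\end{equation}

\begin{lemma}\label{lm:split}
Assume (H). If $v\in\V$ and $\Phi v=\delta g+f$, then $v=\sum_zv_z$ with
$v_z\in\V_z$ and
\begin{align*}
\sum_z\|v_z\|^2&\lesssim\|v\|^2+h^{2-d}|g|^2,\\
\sum_z\|\div v_z\|^2&\lesssim\|\div v\|^2+h^{-d}|f|^2 .
\end{align*}
\end{lemma}
\begin{proof}
From $I=R(I-L\Phi)+RL\Phi+\B$ we get
$$
v=\sum_zR(I-L\Phi)S_zv+\sum_\sigma g_\sigma RL\delta\mathbf 1_\sigma
+\sum_Ff_FR\phi_F+\sum_T\mathbf 1_T\B v .
$$
Each term belongs to some $\V_z$. For the first sum this holds because $S_zv$
has flux only through faces containing $z$. Assign each of the other terms to a
vertex of $\sigma$, $F$, or $T$. Every vertex then receives a bounded number of
terms. The first estimate follows from the three preceding lemmas, \eqref{flux},
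and $|f|\lesssim|\Phi v|+|g|$.

The field $(I-L\Phi)S_zv$ has zero fluxes. By Lemma~\ref{lm:S}(b) and
\eqref{R},
$$
\|\div R(I-L\Phi)S_zv\|\lesssim\|\div v\|_{\omega_z}.
$$
The field $L\delta\mathbf 1_\sigma$ lies in $\Z$ and its divergence has mean
zero on every element. So the terms of the second sum are divergence free.
Finally, $\|\div R\phi_F\|\lesssim h^{-d/2}$ and
$\|\div\B v\|_T\le\|\div v\|_T$.
\end{proof}

We can now prove the second conjecture of~\cite{FMS}, together with its
extension to general meshes.

\begin{theorem}\label{th:one}
Assume (H) and let $\Omega$ be simply connected. Every $v\in\V$ has a
decomposition $v=\sum_zv_z$, $v_z\in\V_z$, with
$$
\sum_z|v_z|_1^2\lesssim h^{-4}\|v\|^2,\qquad
\sum_z\|\div v_z\|^2\lesssim h^{-2}\|\div v\|^2 .
$$
In particular $\K=\sum_z\K_z$, the space $\K$ has a basis supported on vertex
patches, and the decomposition is stable uniformly in $\gamma$.
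\end{theorem}
\begin{proof}
Let $u\in H_0(\div)$ be the lowest order Raviart--Thomas field with fluxes
$\Phi v$. We use the discrete Hodge decomposition and Poincar\'e inequalities
with essential boundary conditions, which follow from~\cite{CW}. On a simply
connected domain they give
$$
u=\curl\psi+u',\qquad\|\psi\|\lesssim\|u\|,\qquad\|u'\|\lesssim\|\div u\|.
$$
Here $\psi$ is a lowest order Lagrange ($d=2$) or N\'ed\'elec ($d=3$) function
with zero boundary degrees of freedom. In terms of degrees of freedom this
reads $\Phi v=\delta g+f$, with $|g|\lesssim h^{-1}|\Phi v|$ and
$|f|\lesssim h^{-1}|\delta\Phi v|$. Apply Lemma~\ref{lm:split}, \eqref{flux},
and the inverse inequality.
\end{proof}

\begin{remark}\rm
Without a coarse space the factor $h^{-4}$ is unavoidable. Fields $v_z\in\K_z$
have mean zero, so
$\|v\|^2=\sum_z(v_z,v)\lesssim h^2|v|_1(\sum_z|v_z|_1^2)^{1/2}$.
\end{remark}

\section{Convergence Analysis}
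We return to the hierarchy and assume (H). The topology of $\Omega$ is now
arbitrary. We first treat fields with no flux through the faces of the next
coarser mesh.

\begin{lemma}\label{lm:micro}
If $w\in\V_k$ has zero flux through every face of $\T_{k-1}$, then
$w=\sum_zw_z$ with $w_z\in\V_{k,z}$ and
$$
\sum_z|w_z|_1^2\lesssim h_k^{-2}\|w\|^2,\qquad
\sum_z\|\div w_z\|^2\lesssim\|\div w\|^2 .
$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:split} and \eqref{flux}, it suffices to write
$\Phi w=\delta g+f$ with $|g|\lesssim|\Phi w|$ and $|f|\lesssim|\delta\Phi w|$.
Note that each coarse element contains a bounded number of fine elements.

Let $G$ be an interior coarse face. The fine fluxes through $G$ sum to zero. A
circulation around a fine ridge interior to $G$ transfers flux between the two
adjacent fine faces in $G$, and affects no other coarse face. Transfers along a
spanning tree therefore cancel all fine fluxes in $G$. This gives $g'$ with
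$|g'|\lesssim|\Phi w|$ such that $\Phi w-\delta g'$ vanishes on all fine faces
lying in coarse faces.

Now restrict $\Phi w-\delta g'$ to a coarse element $\tau$. Since
$H^{d-1}(\tau,\partial\tau;\R)=0$, the restriction equals
$\delta g_\tau+f_\tau$, where $g_\tau$ and $f_\tau$ live on ridges and faces
interior to $\tau$ and are orthogonal to the respective kernels of $\delta$.
Only finitely many incidence matrices occur, so their nonzero singular values
are bounded below. Hence $|g_\tau|\lesssim|(\Phi w-\delta g')|_\tau|$ and
$|f_\tau|\lesssim|(\delta\Phi w)|_\tau|$. Take $g=g'+\sum_\tau g_\tau$ and
$f=\sum_\tau f_\tau$.
\end{proof}

The splitting between levels comes from a flux preserving quasi-interpolant.

\begin{lemma}\label{lm:macro}
There are linear operators $\Pi_k:H_0^1(\Omega)^d\to\V_k$ that preserve the
fluxes through the faces of $\T_k$, map divergence free fields into $\K_k$, and
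satisfy
\begin{equation}\label{jackson}
\sup_{k\ge1}|\Pi_kv|_1^2+\sum_{k\ge1}h_k^{-2}\|v-\Pi_kv\|^2\lesssim|v|_1^2 .
\end{equation}
\end{lemma}
\begin{proof}
For an interior vertex $z$ of $\T_k$, take a ball $O_z\subset\omega_{k,z}$ with
center $z$ and radius $r\eqsim h_k$. Let $p_z$ be the $L^2(O_z)$ projection of
$v$ onto the affine fields. Its divergence is a multiple of
$$
\int_{O_z}v\cdot(\xi-z)\,d\xi=\frac12\int_{O_z}(r^2-|\xi-z|^2)\div v\,d\xi .
$$
With the operators of Section 3 on $\T_k$, define
$$
I_kv=\sum_{z\text{ interior}}S_zp_z,\qquad
\Pi_kv=R\big(I_kv+L\Phi(v-I_kv)\big).
$$
Then $\Pi_kv\in\V_k$ and $\Phi\Pi_kv=\Phi v$. If $\div v=0$, every $p_z$ is
divergence free, so $I_kv\in\Z$ by Lemma~\ref{lm:S}(b). Then \eqref{R} gives
$\div\Pi_kv=0$.

For $T\in\T_k$, let $O_T$ be a ball of radius $\eqsim h_k$ containing the
patches of the vertices of $T$. Center it at a boundary vertex of $T$ if there
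is one. We claim that, for every affine field $p$,
\begin{equation}\label{local}
\|v-\Pi_kv\|_T^2\lesssim\|v-p\|_{O_T}^2+h_k\|v-p\|_{\partial T}^2 .
\end{equation}
For $p=0$ this is the local boundedness of the operators defining $\Pi_k$. If
all vertices of $T$ are interior, the formula for $\Pi_k$ reproduces affine
fields on $T$, and \eqref{local} follows. Otherwise, since $\Omega$ is
Lipschitz, $O_T\setminus\Omega$ contains a ball of radius $\eqsim h_k$. There
$v=0$, so
$$
\|p\|_{O_T}^2+h_k\|p\|_{\partial T}^2\lesssim\|p\|_{O_T\setminus\Omega}^2
\le\|v-p\|_{O_T}^2 ,
$$
and \eqref{local} again follows from the case $p=0$.

Minimize the right side of \eqref{local} over $p$, sum over $T$, and call the
result $\epsilon_k(v)^2$. This defines a seminorm $\epsilon_k$ on
$H^1(\R^d)^d$. The Bramble--Hilbert lemma and the multiplicative trace
inequality give, respectively,
$$
\epsilon_k(u)\lesssim h_k^2|u|_2,\qquad
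\epsilon_k(u)^2\lesssim\|u\|^2+h_k\|u\|\,|u|_1 ,
$$
with norms taken over $\R^d$. Split $v=\sum_{j\ge0}v^{(j)}$ by restricting its
Fourier transform to the unit ball ($j=0$) and to the shells of radii between
$2^{j-1}$ and $2^j$. Use the first bound for $j\le k$ and the second for $j>k$.
This yields
$$
h_k^{-1}\|v-\Pi_kv\|\lesssim\sum_{j\ge0}2^{-|k-j|/2}\,2^j\|v^{(j)}\| .
$$
Since $\sum_j4^j\|v^{(j)}\|^2\lesssim|v|_1^2$, Young's inequality bounds the
sum in \eqref{jackson}. Finally, with $Q_k$ the Scott--Zhang interpolant,
$|\Pi_kv|_1\lesssim|Q_kv|_1+h_k^{-1}\|\Pi_kv-Q_kv\|\lesssim|v|_1$.
\end{proof}

\begin{theorem}\label{th:SD}
Every $v\in\V_J$ can be written as $v=w_1+\sum_{k=2}^J\sum_zw_{k,z}$, with
$w_1\in\V_1$ and $w_{k,z}\in\V_{k,z}$, so that
$$
\|Dw_1\|^2+\sum_{k=2}^J\sum_z\|Dw_{k,z}\|^2\lesssim\|Dv\|^2
$$
holds both for $D=\nabla$ and for $D=\div$. Consequently (SD) holds uniformly
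in $J$ and $\gamma\in[0,\infty]$.
\end{theorem}
\begin{proof}
Put $w_1=\Pi_1v$, $w_k=(\Pi_k-\Pi_{k-1})v$ for $1<k<J$, and
$w_J=v-\Pi_{J-1}v$. For $k\ge2$, the field $w_k\in\V_k$ has zero flux through
the faces of $\T_{k-1}$. Decompose it by Lemma~\ref{lm:micro}. The estimate for
$D=\nabla$ follows from \eqref{jackson}.

By the continuous inf-sup condition on Lipschitz domains, there is
$u\in H_0^1(\Omega)^d$ with $\div u=\div v$ and $|u|_1\lesssim\|\div v\|$.
Since $v-u$ is divergence free, $\div\Pi_kv=\div\Pi_ku$. The inverse inequality
and \eqref{jackson} give
\begin{align*}
\sum_{k=1}^J\|\div w_k\|^2
&\lesssim|\Pi_1u|_1^2+\sum_{k=2}^{J-1}h_k^{-2}\|(\Pi_k-\Pi_{k-1})u\|^2
+|u-\Pi_{J-1}u|_1^2\\
&\lesssim\|\div v\|^2 .
\end{align*}
With Lemma~\ref{lm:micro}, this proves the estimate for $D=\div$. In
particular, all pieces are divergence free when $v$ is.
\end{proof}

The second property follows by the classical argument; cf.~\cite{Xu}.

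\begin{lemma}\label{lm:SCS}
(SCS) holds uniformly in $J$, in $\gamma\in[0,\infty]$, and in the ordering.
\end{lemma}
\begin{proof}
Regard $\V_1$ as the only patch space of level $1$. Let $D$ be $\nabla$ or
$\div$, let $u\in\V_k$, and let $j\ge k$. Then
\begin{equation}\label{osc}
\sum_z\ \inf_{c\text{ constant}}\|Du-c\|_{\omega_{j,z}}^2
\lesssim2^{k-j}\|Du\|^2 .
\end{equation}
Indeed, by inverse inequalities the patches lying in a single element of $\T_k$
contribute $O(4^{k-j})\|Du\|^2$. The other patches cover a fraction
$O(2^{k-j})$ of each element of $\T_k$, and for them we take $c=0$.

For $v_{j,z}\in\V_{j,z}$ we have $\int Dv_{j,z}=0$. Each patch of level $j$
meets a bounded number of patches of level $k$. Applying \eqref{osc} to each
$u_{k,y}\in\V_{k,y}$, we obtain
$$
\sum_{y,z}|(Du_{k,y},Dv_{j,z})|\lesssim2^{-|j-k|/2}
\Big(\sum_y\|Du_{k,y}\|^2\Big)^{1/2}\Big(\sum_z\|Dv_{j,z}\|^2\Big)^{1/2}.
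$$
By symmetry this also holds for $j<k$. Sum over $j$ and $k$, and add the two
choices of $D$ with weights $1$ and $\gamma$. For $\gamma=\infty$ only
$D=\nabla$ is needed. Since absolute values have been bounded, the order is
irrelevant, and repetitions cost at most a factor $m$.
\end{proof}

Inserting Theorem~\ref{th:SD} and Lemma~\ref{lm:SCS} into \eqref{rate} proves
the main result.

\begin{theorem}\label{th:main}
Let $\ell\ge2d$, or let $d=3$, $\ell=5$, and all interior faces be aligned, as
on Freudenthal meshes. There is $\rho<1$ such that
$$
\|\E_J\|_A^2\le\rho\qquad\text{for all }J\ge2\text{ and }\gamma\in[0,\infty].
$$
Equivalently, each cycle multiplies the excess of the energy over its minimum
by at most $\rho$. The number $\rho$ depends only on $\Omega$, $\ell$, $m$, and
the shape regularity and quasi-uniformity constants.
\end{theorem}

\section{Sharpness of the Degree Bounds}
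In this section $\gamma=\infty$, $J$ is large, and $\xi_i$ denote the
coordinates. Each counterexample is based on a quantity at a coarse vertex that
no patch correction can change.

\begin{lemma}\label{lm:obs}
Let $\Lambda$ be a linear functional on $\bigcup_k\K_k$ that vanishes on all
$\K_{k,y}$ with $k\ge2$. Suppose that some nonzero $v\in\K_J$ satisfies
$|\Lambda(v)|\ge\eta|v|_1$. Then $\|\E_J\|_A\ge1-C\eta^{-2}$, with $C$
independent of $J$.
\end{lemma}
\begin{proof}
Let $u\in\K_J$ represent $\Lambda$ in the $A$-inner product, so
$|u|_1\ge\eta$. Then $P_iu=0$ except at the coarse solves, of which there are
at most $m$. At these, $|P_iu|_1$ equals the norm $C_1$ of $\Lambda$ on $\K_1$.
Put $u_0=u$ and $u_i=(I-P_i)u_{i-1}$. The identity
$u_i-u=(I-P_i)(u_{i-1}-u)-P_iu$ gives $|u_i-u|_1\le mC_1$. Hence
$$
(u-\E_Ju,u)_A=\sum_i(u_{i-1},P_iu)_A\le m(m+1)C_1^2 .
$$
Divide by $|u|_1^2$.
\end{proof}

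We shall use repeatedly that a field in $\K_{k,y}$ has $c(\beta)=0$ unless
$\beta_y\ge1$.

\subsection{Cubic elements in two dimensions}
The need for degree four in the plane was seen numerically in~\cite{PC}.

\begin{theorem}\label{th:2d}
Let $\Omega=(-\frac12,\frac12)^2$, and let $\T_k$ be the square grid of size
$h_k$ cut by parallel diagonals. For $\ell=3$, $\|\E_J\|_A\ge1-Ch_J^2$.
\end{theorem}
\begin{proof}
Let $z=0$. Using one-sided derivatives along the axes, set
$$
\Lambda(v)=(\partial_1^++\partial_1^-)v_2(0)+(\partial_2^++\partial_2^-)v_1(0).
$$
Let $v\in\K_{k,y}$ and let $x$ be a neighbor of $y$. By \eqref{D},
$c(x^2y)\cdot\nabla\lambda_y=0$ on both triangles at the edge $xy$. The two
gradients are independent, so $c(x^2y)=0$. If $y\ne z$, the first derivatives
of $v$ at $z$ therefore vanish, and $\Lambda(v)=0$.

If $y=z$, the counterclockwise flux through an edge $zx$ is
$$
\tfrac14\big(c(z^3)+c(z^2x)\big)\cdot x^\perp
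=\tfrac14\big(2v(0)+\tfrac13(x\cdot\nabla)v(0)\big)\cdot x^\perp .
$$
These six fluxes are equal because $\div v=0$. Equating the sum for
$x=\pm h_ke_1$ with the sum for $x=\pm h_ke_2$ gives $\Lambda(v)=0$.

Take compactly supported $C^1$ quadratic splines $f_1,f_2$ with integer knots
such that $f_1(s)=s^2$ and $f_2(s)=1$ near $0$. The field
$v=\curl(f_1(\xi_1)f_2(\xi_2))$ is continuous and piecewise cubic, and
$\Lambda(v)\ne0$. Apply Lemma~\ref{lm:obs} to $v(\xi/h_J)$, for which
$\eta\eqsim h_J^{-1}$.
\end{proof}

\subsection{Freudenthal meshes}
Degree four is inf-sup stable on these meshes~\cite{DMYZ,LL}. The next result
shows that this does not suffice for the V-cycle.

\begin{theorem}\label{th:four}
Let $\Omega=(-\frac12,\frac12)^3$, and let $\T_k$ be the Freudenthal mesh of
size $h_k$. Then $\|\E_J\|_A\ge1-Ch_J^5$ for $\ell=3,4$, and
$\|\E_J\|_A\ge1-Ch_J$ for $\ell=2$.
\end{theorem}
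\begin{proof}
\emph{Step 1: geometry.} We work on the Freudenthal mesh of $\R^3$, which is
cut out by planes. Color its tetrahedra black and white so that neighbors
differ, with the same pattern around $z=0$ on all levels. Let $N_F$ be the
normal of length $|F|$ pointing from black to white. Let $[\cdot]$ denote the
black value minus the white value. If $F=[a,b,c]$ has diagonal $ab$, then
\eqref{pivot} gives
\begin{equation}\label{jump}
[\nabla\lambda_a]=[\nabla\lambda_b]=2h_k^{-3}N_F,\qquad[\nabla\lambda_c]=0 .
\end{equation}
Let $F_i=[x,y,w_i]$ be the faces around an edge $xy$, in cyclic order. If $xy$
is a diagonal, there are four, and $w_1+w_3=w_2+w_4=x+y$. Otherwise there are
six, and the diagonal of $F_i$ is alternately $xw_i$ and $yw_i$. In that case
$w_{i-1}+w_{i+1}-w_i\in\{x,y\}$. Up to a common sign,
$N_{F_i}=\frac12(-1)^i(y-x)\times(w_i-x)$, so in both cases
\begin{equation}\label{normals}
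\sum_iN_{F_i}=0 .
\end{equation}
Summing over the edges at $x$ also gives $\sum_{F\ni x}N_F=0$.

\emph{Step 2: the functional for $\ell=3,4$.} Expand $v$ in degree four and set
$$
\chi_x(v)=\sum_{F=[x,y,w]}c(x^2yw)\cdot N_F ,
$$
where the sum is over the faces containing $x$. The flux through $F$ is
$\frac1{15}\sum_\beta c(\beta)\cdot N_F$, summed over the indices on $F$. When
all fluxes are added, the vertex and edge coefficients cancel by
\eqref{normals}. For $v\in\K_k$ we thus have
\begin{equation}\label{chisum}
\sum_x\chi_x(v)=15\sum_{T\text{ black}}\int_T\div v=0 .
\end{equation}

Let $v\in\K_{k,y}$ and $x\ne y$. We claim that $\chi_x(v)=0$. We may assume
that $xy$ is an edge. Then $\chi_x(v)=\sum_ic_i\cdot N_{F_i}$ with
$c_i=c(x^2yw_i)$.

Suppose that $xy$ is a diagonal. The equation $D_{T,x^2w_i}(v)=0$ says
$c_i\cdot\nabla\lambda_y=0$ on both sides of $F_i$. So $c_i\cdot N_{F_i}=0$ by
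\eqref{jump}.

Suppose that $xy$ is not a diagonal. Add the six equations $D_{T,x^2y}(v)=0$,
with signs given by the colors. Each of $\nabla\lambda_x$ and $\nabla\lambda_y$
is continuous across every second $F_i$, so their terms cancel. What remains is
$\sum_ic_i\cdot[\nabla\lambda_{w_i}]=0$. As $w_i$ lies on the diagonal of
$F_i$, \eqref{jump} proves the claim.

By \eqref{chisum}, $\chi_y(v)=0$ as well. Hence $\chi_z$ vanishes on all patch
spaces of level $k$. On a face $F=[z,y,w]$, with $\partial_y=y\cdot\nabla$,
$$
c(z^2yw)=v(0)+\tfrac14(\partial_y+\partial_w)v(0)
+\tfrac1{12}\partial_y\partial_w(v|_F)(0).
$$
The terms of order zero and one cancel in $\chi_z$ by \eqref{normals}.
Therefore
$$
\Lambda(v):=12h_k^{-4}\chi_z(v)
=h_k^{-4}\sum_{F=[z,y,w]}\partial_y\partial_w(v|_F)(0)\cdot N_F
$$
has the same value for all $k$ with $v\in\K_k$. It vanishes on the patch spaces
of every level.

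\emph{Step 3: a field with $\Lambda\ne0$.} Take compactly supported continuous
linear splines $f_1,f_2,f_3$ with integer knots, equal to $s_+$, $1$, and $s$,
respectively, on $[-2,1]$. Put
\begin{equation}\label{box}
\psi(\xi)=\int_0^1\prod_{i=1}^3f_i(\xi_i-t)\,dt,\qquad
v=(0,\partial_3\psi,-\partial_2\psi).
\end{equation}
The function $\psi$ is $C^1$. It is a quartic polynomial on each Freudenthal
tetrahedron of size one, since the order of the fractional parts of the $\xi_i$
is fixed there. So $v$ is continuous, piecewise cubic, compactly supported, and
divergence free. Near $0$ it equals $\frac12(\xi_1)_+^2e_2$.

On the mesh of size one, $\Lambda(v)$ is thus the sum of $e_2\cdot N_F$ over
the faces $[0,y,w]$ with $y$ and $w$ in the plane $\xi_1=1$. These are the five
faces at $0$ of the two tetrahedra $[0,e_1,e_1+e_i,e_1+e_2+e_3]$, $i=2,3$. For
each tetrahedron, the three normals add up to a multiple of $e_1$. The common
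face has normal $\pm\frac12(e_2-e_3)$. Hence $|\Lambda(v)|=\frac12$. Apply
Lemma~\ref{lm:obs} to $v(\xi/h_J)$, for which $\eta\eqsim h_J^{-5/2}$.

\emph{Step 4: $\ell=2$.} Let $v\in\K_{k,z}$ and let $y$ be a neighbor of $z$.
Then $c(yz)\cdot\nabla\lambda_z=0$ on all elements around $yz$. By \eqref{jump},
$c(yz)$ is parallel to $y-z$, and so it is zero. Thus $v$ is a constant vector
times $\lambda_z^2$, and $\div v=0$ forces $v=0$. Consequently
$\Lambda(v)=v_2(0)$ vanishes on all patch spaces. In \eqref{box}, replace $f_1$
by the indicator function of $[-2,1]$. The new field $v$ is continuous,
piecewise quadratic, divergence free, and equal to $e_2$ near $0$. Now
$\eta\eqsim h_J^{-1/2}$.
\end{proof}

\subsection{Quintic elements on general tetrahedral meshes}
Let $z=0$, $p^\pm=(\frac14,\frac12,\pm1)$, and
$$
y_0=(1,0,0),\quad y_1=(1,1,0),\quad y_2=(0,1,0),\quad y_3=(-1,0,0).
$$
The six tetrahedra $[z,y_i,y_{i+1},p^\pm]$, $i=0,1,2$, form a mesh $\T_1$ of a
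convex bipyramid $\Omega$. Refine it uniformly by Bey's rule~\cite{Bey}, which
cuts off the four corners of a tetrahedron and splits the remaining octahedron
into four. The meshes are shape regular, and $\T_{k+j}$ restricted to
$2^{-j}\Omega$ is $2^{-j}\T_k$.

\begin{theorem}\label{th:five}
On this hierarchy, $\|\E_J\|_A\ge1-Ch_J^5$ for $\ell=5$.
\end{theorem}
\begin{proof}
Let $\Gamma=\{\xi_3=0\}$. For $v\in\K_k$ put $q=v_3|_\Gamma$.

\emph{Step 1: extra smoothness of $q$.} Suppose that near a segment
$\sigma\subset\Gamma$, the field $v$ is polynomial in the four sectors formed
by $\Gamma$ and two half-planes. Suppose that one half-plane is above $\Gamma$,
the other is below, and they are not coplanar. Scale their normals $n^\pm$ to
have the same component in $\Gamma$. At a point of $\sigma$, the jumps of
$\nabla v$ across the half-planes have the form $g^\pm\otimes n^\pm$.
Continuity across $\Gamma$ gives $g^+=g^-=:g$, and $\div v=0$ gives
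$g\cdot n^\pm=0$. Since $n^+-n^-$ is a nonzero multiple of $e_3$, we get
$g_3=0$. So $q$ is $C^1$ across $\sigma$.

The midpoint of $p^+p^-$ lies on none of the lines $zy_i$ or $y_iy_{i+1}$.
Recall that $v$ is extended by zero. The observation therefore applies to the
four scaled edges $zy_i$ for every $v\in\K_k$. It also applies to the three
scaled edges $y_iy_{i+1}$ when $v\in\K_{k,z}$.

\emph{Step 2: the functional.} The first and third polynomial pieces of $q$ at
$z$ are divisible by $\xi_2^2$. Consecutive pieces differ by multiples of
$(\xi_2-\xi_1)^2$ and $\xi_1^2$, respectively. These three squares are linearly
independent, so
$$
q=a\xi_2^2+O(|\xi|^3)\qquad(\xi_2\ge0)
$$
for a single number $a$. Define $\Lambda(v)=a$. A field in $\K_{k,y}$ with
$y\ne z$ vanishes on at least one of the scaled edges $zy_1$, $zy_2$. For such
a field $a=0$.

Let $v\in\K_{k,z}$, and rescale its patch to $\Omega$. Denote the Bernstein
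coefficients of $q$ by $b(\beta)$. By Step 1, $q$ and its gradient vanish on
the boundary of the trapezoid $\Gamma\cap\Omega$. Thus $b(\beta)=0$ if
$\beta_z\le1$. The same is true if $\beta_{y_1}\le1$ on the first triangle, or
if $\beta_{y_2}\le1$ on the third. Among the coefficients with $\beta_z\ge3$,
only
$$
b(z^3y_1^2)=b(z^3y_1y_2)=b(z^3y_2^2)=a/10
$$
can be nonzero. For $i=1,2$ we have $y_{i-1}+y_{i+1}=y_i+z$. The $C^1$
conditions across $zy_i$ are therefore
$$
b(\alpha y_{i-1})+b(\alpha y_{i+1})=b(\alpha y_i)+b(\alpha z),
\qquad\alpha=z^jy_i^{4-j}.
$$
The cases $j=1$ and $j=2$ give
$$
b(z^2y_i^3)=0,\qquad b(z^2y_i^2y_{i-1})+b(z^2y_i^2y_{i+1})=a/10 .
$$
Now add the coefficients triangle by triangle. Those with $\beta_z=3$
contribute $5a/10$, and those with $\beta_z=2$ contribute $2a/10$. Each
triangle has area $\frac12$ and $21$ coefficients, so $\int_\Gamma q=a/60$.
This flux vanishes because $v$ is divergence free. Hence $\Lambda$ vanishes on
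all patch spaces.

\emph{Step 3: a field with $\Lambda\ne0$.} We work on $\T_2$. Let
$$
\psi=(\xi_2-\tfrac12|\xi_3|)^2(\xi_2+|\xi_3|),\qquad
u=(0,-\partial_3\psi,\partial_2\psi).
$$
The field $u$ is continuous, piecewise quadratic, and divergence free. It
vanishes on the boundary faces containing $z$, and $u_3=3\xi_2^2$ on $\Gamma$.
By Lemma~\ref{lm:S}, $S_zu$ lies in $\Z$ and has the same derivatives of order
at most two at $z$. We now remove the element means of its divergence by adding
fields in $\Z$ that vanish on all edges.

First we cancel the total flux through $\Gamma$. Consider the upper tetrahedron
$[z,y_0,y_1,p^+]$. Choose a midline $xy$ of its base that has an endpoint on
the chosen axis of the octahedron. This edge belongs to three upper tetrahedra
of $\T_2$. So there are consecutive vertices $w_0,w_1,w_2,w_3$ around $xy$,
with $w_0$ below $\Gamma$, $w_1$ on $\Gamma$, and $w_2,w_3$ above. Put
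$$
r=\lambda_x^2\lambda_y^2\big(\lambda_{w_1}(w_0-x)+s\lambda_{w_2}(w_3-x)\big).
$$
This field is in $\Z$ provided
$(w_0-x)\cdot\nabla\lambda_{w_1}+s(w_3-x)\cdot\nabla\lambda_{w_2}=0$ on the
three elements $[x,y,w_i,w_{i+1}]$. On the outer two this is automatic. On the
middle one $\lambda_{w_2}$ is a positive multiple of $\xi_3$, so a suitable $s$
exists. The flux of $r$ through $\Gamma$ is nonzero since $w_0\notin\Gamma$.
Choose $t$ so that $S_zu+tr$ has zero total flux through $\Gamma$. Its
divergence then has mean zero on each half of $\Omega$.

The faces of $\T_2$ inside a coarse element satisfy \eqref{pivot} for one of
their edges, so they are aligned. The faces $[z,y_i/2,p^\pm/2]$, $i=1,2$, are
aligned too, because their opposite vertices lie in $\Gamma$. The elements of
each half of $\Omega$ are thus connected through aligned faces. Adding
multiples of the fields $\phi_F$ of Lemma~\ref{lm:F} along a spanning tree in
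each half makes all element means of the divergence zero. Applying $R$ gives
$v\in\K_2$ by \eqref{R}. Values on edges have not changed, so $\Lambda(v)=3$.
Finally, apply Lemma~\ref{lm:obs} to $v(2^{J-2}\xi)\in\K_J$, for which
$\eta\eqsim h_J^{-5/2}$.
\end{proof}

\section{Conclusion and Future Work}
The vertex patch V-cycle for Scott--Vogelius elements converges uniformly from
degree $2d$ on general quasi-uniform hierarchies, and from degree five on three
dimensional Freudenthal meshes. Neither threshold can be lowered. Our estimates
concern the velocity; stable recovery of the pressure still depends on the
discrete inf-sup constant. The constants depend on $\ell$, and we do not know
whether the rate is uniform in the degree. Locally refined meshes, and elements
whose constraint spaces are not nested, are also left open.

\begin{thebibliography}{99}
\bibitem{AP} M.~Ainsworth and C.~Parker. Uniform preconditioners for high order
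finite element approximations of planar linear elasticity. arXiv:2302.04306.

\bibitem{ASS} P.~Alfeld, L.~L. Schumaker, and M.~Sirvent. On dimension and
existence of local bases for multivariate spline spaces.
{\em J. Approx. Theory}, 70, 1992.

\bibitem{Bey} J.~Bey. Tetrahedral grid refinement. {\em Computing}, 55, 1995.

\bibitem{Chen} L.~Chen. Multigrid methods for constrained minimization problems
and application to saddle point problems. arXiv:1601.04091.

\bibitem{CW} S.~H. Christiansen and R.~Winther. Smoothed projections in finite
element exterior calculus. {\em Math. Comp.}, 77, 2008.

\bibitem{DMYZ} S.~Ding, P.~Ming, H.~Yu, and Q.~Zhu. The Scott--Vogelius element
is inf-sup stable on Freudenthal meshes for $k\ge4$. arXiv:2609.25690.

\bibitem{PC} P.~E. Farrell, M.~G. Knepley, L.~Mitchell, and F.~Wechsung.
PCPATCH: software for the topological construction of multigrid relaxation
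methods. arXiv:1912.08516.

\bibitem{FMS} P.~E. Farrell, L.~Mitchell, and L.~R. Scott. Two conjectures on
the Stokes complex in three dimensions on Freudenthal meshes. arXiv:2211.05494.

\bibitem{FMSW} P.~E. Farrell, L.~Mitchell, L.~R. Scott, and F.~Wechsung. Robust
multigrid methods for nearly incompressible elasticity using macro elements.
arXiv:2002.02051.

\bibitem{KM} G.~Kanschat and Y.~Mao. Multigrid methods for
$H^{\rm div}$-conforming discontinuous Galerkin methods for the Stokes
equations. arXiv:1501.06021.

\bibitem{LS} M.-J. Lai and L.~L. Schumaker.
{\em Spline Functions on Triangulations}. Cambridge University Press, 2007.

\bibitem{LP} Y.-J. Lee and J.~Park. Discrete kernels in mixed finite elements
for elasticity and Stokes flow: stability, locking, and multigrid convergence.
arXiv:2612.32649.

\bibitem{LWC} Y.-J. Lee, J.~Wu, and J.~Chen. Robust multigrid method for the
planar linear elasticity problems. {\em Numer. Math.}, 113, 2009.

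\bibitem{LWXZ} Y.-J. Lee, J.~Wu, J.~Xu, and L.~Zikatanov. Robust subspace
correction methods for nearly singular systems.
{\em Math. Models Methods Appl. Sci.}, 17, 2007.

\bibitem{LL} H.~Liang and F.~Liu. Uniform stability of Scott--Vogelius elements
on three-dimensional Freudenthal meshes in degrees four and five: resolving the
Farrell--Mitchell--Scott conjecture. arXiv:2609.29608.

\bibitem{MS} J.~Morgan and R.~Scott. A nodal basis for $C^1$ piecewise
polynomials of degree $n\ge5$. {\em Math. Comp.}, 29, 1975.

\bibitem{Neilan} M.~Neilan. Discrete and conforming smooth de Rham complexes in
three dimensions. {\em Math. Comp.}, 84, 2015.

\bibitem{Sch} J.~Sch\"oberl. Multigrid methods for a parameter dependent
problem in primal variables. {\em Numer. Math.}, 84, 1999.

\bibitem{SV} L.~R. Scott and M.~Vogelius. Norm estimates for a maximal right
inverse of the divergence operator in spaces of piecewise polynomials.
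{\em RAIRO Mod\'el. Math. Anal. Num\'er.}, 19, 1985.

\bibitem{Vog} M.~Vogelius. A right-inverse for the divergence operator in
spaces of piecewise polynomials. {\em Numer. Math.}, 41, 1983.

\bibitem{Xu} J.~Xu. Iterative methods by space decomposition and subspace
correction. {\em SIAM Rev.}, 34, 1992.

\bibitem{XZ} J.~Xu and L.~Zikatanov. The method of alternating projections and
the method of subspace corrections in Hilbert space.
{\em J. Amer. Math. Soc.}, 15, 2002.

\bibitem{Zhang} S.~Zhang. Divergence-free finite elements on tetrahedral grids
for $k\ge6$. {\em Math. Comp.}, 80, 2011.
\end{thebibliography}
\end{document}
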